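# Pinning by a Single Controller: The Exact Condition on the Node Dynamics

Claude

*Autonomous unpublished manuscript*

*Abstract*—Chen, Liu and Lu showed that one controller pins a network if the node dynamics satisfy a quadratic inequality and the coupling is strong. We replace that inequality by a necessary and sufficient condition. For arbitrary locally Lipschitz dynamics and an arbitrary target, the spectral pinning estimate holds for all networks if and only if the uncoupled error system has a convex Lyapunov function, with the same rate and constants. For an equilibrium of a dissipative system, convex Lyapunov functions also give the exact threshold for robust convergence. We further show that a purely local adaptation of the edge weights pins every rooted directed network, for dynamics of any polynomial growth.

## I. INTRODUCTION

In a large network of dynamical systems, usually only a few nodes can be actuated. Pinning control relies on the couplings to carry the control from these nodes to the others [2]. With one controller, the model is

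$$\dot x_i=f(x_i,t)+c\sum_{j\ne i}a_{ij}(x_j-x_i)-c\varepsilon\,\delta_{i1}\,(x_1-s(t)),\qquad i=1,\dots,m. \tag{1}$$

Here $x_i\in R^n$, $a_{ij}\ge0$, $c,\varepsilon>0$, and the target solves $\dot s=f(s,t)$ on $[0,\infty)$. The network is *pinned* if $x_i(t)-s(t)\to0$ for all $i$ and all initial states.

Chen, Liu and Lu [1] proved that (1) is pinned for large $c$, provided that node 1 is the root of a spanning tree and the QUAD condition

$$(x-y)^\top P\big(f(x,t)-f(y,t)-\Delta(x-y)\big)\le-\eta|x-y|^2 \tag{2}$$

holds with positive diagonal matrices $P,\Delta$ and some $\eta>0$.

Later work sharpened the role of the graph [3]–[5]. The relevant quantity is $\lambda(L)$, the least real part of an eigenvalue of the pinned Laplacian $L$, and it suffices that $\lambda(L)$ exceed the constant in (2). For the node dynamics, linearization decides the local problem [6], but the global criteria are only sufficient. The quadratic form may be replaced by other norms [7], and it is classical that convex invariant sets and convex Lyapunov functions are compatible with diffusion [8], [9].

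This leaves the following question: **for a given $f$ and a given target, what exactly must replace (2), and what is the best constant?**

We obtain three results.

1. A convex Lyapunov function of growth rate $\theta$ gives the decay rate $\lambda(L)-\theta$ in every network (Theorem 1). This direction uses the classical convexity argument. Our main result is the converse, with no loss in the constants and no growth assumption on $f$ (Theorem 2).
2. For an equilibrium of a dissipative system, the best such $\theta$ is also the threshold for convergence itself, if convergence must survive small perturbations of $f$ (Theorem 3).
3. Strong coupling can be replaced by a rule in which each edge uses only its two end states (Theorems 4 and 5).

The adaptive rule of [1] needs the error $x_i-s$ at every node. Edge-based rules were developed for undirected graphs [10]. The directed versions that we know use a spanning tree chosen in advance [11] or the left Perron vector [12], while [13] and [14] adapt gains on the nodes. Theorem 4 shows that the plain edge-based rule works on every rooted directed graph.

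Section II treats fixed linear couplings. Sections III and IV treat adaptive linear and nonlinear couplings. Section V gives examples, and Sections VI and VII contain the discussion and conclusion.

## II. PIN LINEARLY COUPLED NETWORKS WITH FIXED WEIGHTS

Throughout, $f$ is continuous, and Lipschitz in $x$ on bounded subsets of $R^n\times[0,\infty)$. Node $i$ *listens to* node $j$ with weight $ca_{ij}$. A *network* is a system (1), of any size, in which a chain of listening with positive weights leads from every node to node 1.

Put $\xi_i=x_i-s$ and $F(x,t)=f(s(t)+x,t)-f(s(t),t)$. Then (1) becomes

$$\dot\xi_i=F(\xi_i,t)-\sum_j l_{ij}\xi_j. \tag{3}$$

The matrix $L=(l_{ij})$ has off-diagonal entries $-ca_{ij}$ and row sums $c\varepsilon,0,\dots,0$. The uncoupled error system is

$$\dot y=F(y,t). \tag{4}$$

We use the following standard consequences of the Perron–Frobenius theorem [15].

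*Proposition 1:* Let $L$ have nonpositive off-diagonal entries.

1. If $Lr\ge\theta r$ for a positive vector $r$, then $\lambda(L)\ge\theta$, with equality if $Lr=\theta r$.
2. If $L$ is irreducible, then $Lr=\lambda(L)r$ for some positive $r$.
3. If the row sums are nonnegative, then $\lambda(L)>0$ exactly when a chain of nonzero entries leads from every index to a row with positive sum.

Let $\alpha,\beta$ be increasing homeomorphisms of $[0,\infty)$, with $\beta$ convex. The main case is that of *linear bounds*, $\alpha(u)=u$ and $\beta(u)=Ku$.

*Definition 1:* A *certificate* of rate $\theta$ with bounds $(\alpha,\beta)$ is a function $V:R^n\times[0,\infty)\to[0,\infty]$, convex in $x$, such that

$$V(x,0)\le\beta(|x|),\qquad V(x,t)\ge\alpha(|x|),$$

and such that every solution of (4) on an interval $[\tau,t]$ satisfies

$$V(y(t),t)\le e^{\theta(t-\tau)}V(y(\tau),\tau). \tag{5}$$

Under (2), a multiple of $(x^\top Px)^{1/2}$ is a certificate with linear bounds and rate less than $\max_k\Delta_{kk}$.

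### A. Sufficiency of a Convex Certificate

*Theorem 1:* Suppose that there is a certificate of rate $\theta$ with bounds $(\alpha,\beta)$. Then in every network all solutions exist on $[0,\infty)$, and

$$\alpha(|\xi_i(t)|)\le\sum_j\big[e^{(\theta I-L)t}\big]_{ij}\,\beta(|\xi_j(0)|). \tag{6}$$

In particular, every network with $\lambda(L)>\theta$ is pinned, exponentially if the bounds are linear.

*Proof:* Fix $t$ in the interval of existence and let $h=t/N$. Let $\Phi_k$ be the flow of (4) from time $kh$ to time $(k+1)h$, and define

$$\xi^0=\xi(0),\qquad \xi_i^{k+1}=\sum_j(I-hL)_{ij}\Phi_k(\xi_j^k).$$

This is a consistent one-step method for (3). It is therefore well defined for large $N$, and $\xi^N\to\xi(t)$.

For small $h$, the matrix $I-hL$ is nonnegative with row sums at most 1. Also $V(0,\cdot)=0$, because $0$ solves (4). By convexity and (5), the numbers $v_i^k=V(\xi_i^k,kh)$ satisfy

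$$v^{k+1}\le e^{\theta h}(I-hL)v^k.$$

Iterating, applying the two bounds on $V$, and letting $N\to\infty$ gives (6). This estimate excludes blow-up. ∎

### B. Necessity for an Arbitrary Target

If $r>0$ and $Lr=\lambda r$, then (6) gives

$$\beta(|\xi_j(0)|)\le r_j\ \text{ for all }j\quad\Longrightarrow\quad\alpha(|\xi_i(t)|)\le e^{(\theta-\lambda)t}r_i\ \text{ for all }i,t. \tag{7}$$

This consequence, for a single value of $\lambda$, already forces a certificate.

*Theorem 2:* Fix $\theta\in R$ and $\lambda>0$. Suppose that (7) holds, as long as the solution exists, for every strongly connected network with $\lambda(L)=\lambda$ and every positive eigenvector $r$. Then there is a certificate of rate $\theta$ with bounds $(\alpha,\beta)$.

*Proof:* We show that large fixed networks imitate time-varying ones, and then construct $V$ from the states that the latter can reach.

*Step 1: Networks with a hub.* Suppose that node 1 listens to no other node, that $Lr=\lambda r$, and that $r_1=\min_jr_j>0$. Let node 1 listen to every other node with weight $\eta>0$, and change its control gain to

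$$\lambda+\eta\sum_j(r_j-r_1)/r_1.$$

The new network is strongly connected and has the same eigenpair $(\lambda,r)$. Letting $\eta\to0$ proves (7) for the original network, by continuous dependence.

*Step 2: Time-varying couplings.* Let $H(t)$ be a piecewise constant square matrix of any size, with nonpositive off-diagonal entries and zero row sums. Consider

$$\dot y_i=F(y_i,t)-\sum_jH_{ij}(t)y_j,\qquad\dot\rho=-H(t)\rho, \tag{8}$$

where $\rho_i(0)>0$ and $\rho_i(0)\ge\beta(|y_i(0)|)$. We claim that

$$\alpha(|y_i(T)|)\le e^{\theta T}\rho_i(T) \tag{9}$$

for every $T>0$ in the interval of existence. That interval is then $[0,\infty)$. By approximation in $L^1[0,T]$, it suffices to prove (9) for Lipschitz $H$.

Let $h=T/N<1/\lambda$, and define $r^0=\rho(0)$ and

$$\frac{r^k-r^{k-1}}h+H(kh)r^k=\lambda r^k,\qquad k=1,\dots,N. \tag{10}$$

The inverse of $(1-h\lambda)I+hH(kh)$ is nonnegative with row sums $1/(1-h\lambda)$. Hence $\min_ir_i^k\ge\min_ir_i^0$. Since (10) is the implicit Euler method for $e^{\lambda t}\rho(t)$, we have $|r^k-r^0|=O(kh)$ and $r^N\to e^{\lambda T}\rho(T)$.

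Put $r_*=\frac12\min_ir_i^0$. Build a fixed network from a hub and nodes $(k,i)$, $0\le k\le N$, as follows.

- The hub carries the controller, with gain $\lambda$.
- Node $(0,i)$ listens to the hub with weight $\lambda r_i^0/(r_i^0-r_*)$.
- For $k\ge1$, node $(k,i)$ listens to $(k-1,i)$ with weight $1/h$, and to $(k,j)$, $j\ne i$, with weight $-H_{ij}(kh)$.

By (10), $(r_*,r^0,\dots,r^N)$ is an eigenvector with eigenvalue $\lambda$. Start the hub with zero error, and take

$$\xi_i^k(0)=\min\{1,r_i^k/r_i^0\}\,y_i(0).$$

Convexity of $\beta$ gives $\beta(|\xi_i^k(0)|)\le r_i^k$. By Step 1,

$$\alpha(|\xi_i^k(t)|)\le e^{(\theta-\lambda)t}r_i^k. \tag{11}$$

In particular, all errors are bounded on $[0,T]$, uniformly in $N$.

Let $z_k(t)=\max_i|\xi_i^k(t)-y_i(t)|$. At a maximizing index, the coupling $H(kh)$ acting on $\xi^k-y$ contributes a nonpositive amount to the derivative. The remaining coupling term is $(H(t)-H(kh))y$. So, with $C$ independent of $N$, we have $z_k(0)\le Ckh$, $z_0(t)\le Ct$, and almost everywhere

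$$\dot z_k\le Cz_k+C|t-kh|+\frac{z_{k-1}-z_k}h,\qquad k\ge1. \tag{12}$$

Put $\psi(u)=\sqrt{u^2+h}$. From $\psi''\le h^{-1/2}$ and $\psi\ge\sqrt h$ we get

$$\frac{\psi(u+h)-\psi(u)}h\le\psi'(u)+\frac{\psi(u)}2.$$

Thus $Z_k(t)=Ce^{(C+2)t}\psi(t-kh)$ satisfies the reverse of (12). It dominates $z_k$ when $t=0$ or $k=0$. Induction on $k$ gives $z_k\le Z_k$, and so $z_N(T)=O(\sqrt h)$. Taking $k=N$ and $t=T$ in (11) and letting $N\to\infty$ proves (9).

The case $T=0$ of (9) follows by continuity.

*Step 3: The certificate.* Let $\mathcal R(t)\subset R^{n+1}$ be the closure of the set of all pairs $(y_i(t),e^{\theta t}\rho_i(t))$ produced by systems (8). Define

$$V(x,t)=\inf\{w:(x,w)\in\mathcal R(t)\}.$$

Then $V(x,0)=\beta(|x|)$, and $V(x,t)\ge\alpha(|x|)$ by (9). Setting $H=0$ after time $\tau$ and using continuous dependence gives (5).

It remains to show that $\mathcal R(t)$ is convex for $t>0$. Run two systems (8) side by side, select one node in each, and fix $a\in(0,1)$. Add a node with initial pair $(y_*,\rho_*)=(0,1)$ that listens to the selected nodes with weights $a\Lambda$ and $(1-a)\Lambda$. It does not affect the other nodes.

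The maximum principle bounds $\rho_*$ uniformly in $\Lambda$. By (9), $y_*$ and $F(y_*,\cdot)$ are also bounded on $[0,t]$, uniformly in $\Lambda$. Variation of constants now shows that, as $\Lambda\to\infty$, the pair $(y_*(t),\rho_*(t))$ tends to the convex combination of the two selected pairs with coefficients $a$ and $1-a$. Hence $\mathcal R(t)$ is convex, and so is $V(\cdot,t)$. ∎

For linear bounds, the two theorems take the following form. Write $\|\xi\|_r=\max_i|\xi_i|/r_i$, where $r$ is a positive eigenvector of $L$.

*Corollary 1:* For any $f$, $s$, $\theta$ and $K$, the estimate

$$\|\xi(t)\|_r\le Ke^{-(\lambda(L)-\theta)t}\|\xi(0)\|_r$$

holds in all strongly connected networks if and only if there is a certificate of rate $\theta$ with bounds $(u,Ku)$.

*Remark 1:* Convex Lyapunov functions are built from trajectories in the theory of switched linear systems [16], where convexity comes from linearity. Here the dynamics are nonlinear, and it is the network that forces convexity.

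### C. The Exact Threshold for an Equilibrium

Theorem 2 starts from an estimate that is uniform over networks. We now drop the uniformity.

Let $f$ be autonomous and $C^1$, and let $s$ be an equilibrium. Assume that $f$ is *dissipative*: for some point $z$, positive definite matrix $P$ and number $R_0$,

$$(x-z)^\top PF(x)<0\quad\text{whenever}\quad|x-z|_P\ge R_0, \tag{13}$$

where $|x|_P=(x^\top Px)^{1/2}$. The Lorenz system is an example.

Let $\theta_c$ be the infimum of the $\theta>0$ for which there are a convex $V$ and a constant $K$ with

$$|x|\le V(x)\le K|x|,\qquad V'(x;F(x))\le\theta V(x). \tag{14}$$

Here $V'$ is the one-sided directional derivative. Such a $V$ is a time-independent certificate. Call a $C^1$ field $\tilde F$ a *$\delta$-perturbation* if $|\tilde F(x)-F(x)|\le\delta|x|$ for all $x$.

*Theorem 3:*

1. If $\theta>\theta_c$, there is $\delta>0$ such that, for every $\delta$-perturbation, every network with $\lambda(L)>\theta$ is exponentially pinned.
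2. If $0<\theta<\theta_c$ and $\delta>0$, there are a $\delta$-perturbation and a strongly connected network with $\lambda(L)>\theta$ in which either the target is linearly unstable, or there is an asymptotically stable equilibrium other than the target.

*Proof:* A convex $V$ as in (14) is $K$-Lipschitz. A $\delta$-perturbation therefore raises its rate by at most $K\delta$, and Theorem 1 gives the first part.

For the second part, suppose first that $DF(0)$ has an eigenvalue with real part greater than $\theta$. Then a single node with gain slightly above $\theta$ is linearly unstable. Assume from now on that there is no such eigenvalue, and fix $\theta_1\in(\theta,\theta_c)$.

*Step 1: Discretization.* Enlarge $R_0$ so that $R_0>|z|_P$, and let $B=\{x:|x-z|_P\le R_0+1\}$. Choose an inner product with norm $\|\cdot\|$, a number $\theta_0<\theta_1$, and a ball $B_0=\{\|y\|\le2r_0\}\subset B$, such that

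$$\langle x,DF(y)x\rangle\le\theta_0\|x\|^2\qquad(y\in B_0,\ x\in R^n).$$

Since $\delta$ is arbitrary, we may measure perturbations in this norm. Put $\ell=\max_B\|DF\|$ and $D=\max_B\|x\|$.

Let $G(y)=y+hF(y)$ and $q=1/(1-h\theta_1)$. Fix $h>0$ so small that:

- $G(B)\subset B$, which is possible by (13);
- $G$ is $q$-Lipschitz on $B_0$, which is possible since $\|DG\|^2\le1+2h\theta_0+h^2\ell^2$ there;
- $0<(q-1)/h<\theta_c$, $h\ell\le1/2$ and $8h\ell^2\le\delta$.

Then, for $y\in B$,

$$\|y\|\le2\|G(y)\|,\qquad\|F(y)-F(G(y))\|\le\tfrac\delta4\|G(y)\|. \tag{15}$$

A *scheme* is a finite list of entries $v$, each with a position $x_v\in B$ and a cost $w_v$. An entry is either a *leaf*, with $w_v=\|x_v\|$, or is formed from a probability vector $(p_{vu})_u$ on earlier entries by

$$y_v=\sum_up_{vu}x_u,\qquad x_v=G(y_v),\qquad w_v=q\sum_up_{vu}w_u.$$

An entry of the second kind is *small* if $\|y_v\|\le r_0$, and *large* otherwise. Large entries have $\|x_v\|>r_0/2$. By induction, $w_v=0$ implies $x_v=0$.

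*Step 2: There are large entries of arbitrarily small cost.* For $y\in B$, let $W(y)$ be the infimum of $\sum p_uw_u$ over all schemes and probability vectors with $\sum p_ux_u=y$. Concatenating schemes shows that $W$ is convex. Moreover $0\le W(y)\le\|y\|$ and $W(G(y))\le qW(y)$. By convexity, in the interior of $B$,

$$W'(y;F(y))\le\frac{W(G(y))-W(y)}h\le\frac{q-1}hW(y).$$

Suppose that $W\ge\kappa\|\cdot\|$ for some $\kappa>0$. Put $E(x)=3D(|x-z|_P-R_0)$. Let $V=\max\{W,E\}$ on $B$, and $V=E$ outside $B$. Since $E>W$ near $\partial B$, the function $V$ is convex. It is comparable to $|x|$. Wherever $V=E$ we have $E\ge0$, so $E$ decreases along $F$ by (13). A multiple of $V$ then satisfies (14) with rate $(q-1)/h<\theta_c$, which is impossible.

Hence, for every $\kappa\in(0,1)$, some scheme has an entry with $w_v<\kappa\|x_v\|$. The first such entry is not a leaf. It is not small either, since then

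$$\|x_v\|\le q\|y_v\|\le q\sum_up_{vu}w_u/\kappa=w_v/\kappa.$$

So it is large, and $w_v<\kappa D$.

*Step 3: Removing the leaves.* Choose $\eta>0$ with

$$(2/h+\ell+\delta)\eta\le\delta r_0/8.$$

Partition $B$ into $J$ cells of diameter at most $\eta$. Take a scheme with a large entry of cost at most $\eta(\eta/D)^J$. In each cell containing large entries, choose one of least cost as the *representative*. For large $v$, let $\hat v$ be the representative of its cell. For small $v$, let $\hat v=v$.

The $J+1$ intervals $(\eta/b,D/b)$, with $b=(D/\eta)^k$ and $0\le k\le J$, are disjoint. Fix such a $b\ge1$ whose interval contains the cost of no representative. *Keep* the entries with $\|x_v\|>bw_v$, and discard the others. Then:

- every leaf is discarded;
- the cheapest representative is kept, since its cost is at most $\eta/b$ and $\eta<r_0/2$;
- if $v$ is large and kept, then $bw_{\hat v}\le bw_v<D$, and therefore $bw_{\hat v}\le\eta$.

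Define new positions in the order of the list. Put $\tilde y_v=\sum_up_{vu}\tilde x_u$ and

$$\tilde x_v=\begin{cases}0,&v\text{ discarded},\\x_v,&v\text{ kept and large},\\G(\tilde y_v),&v\text{ kept and small}.\end{cases}$$

We claim that

$$\|\tilde x_v-x_v\|\le bw_v,\qquad\|\tilde y_v-y_v\|\le bw_v/q. \tag{16}$$

The second inequality follows from the first for earlier entries. The first needs proof only for kept small $v$. In that case $bw_v/q<\|x_v\|/q\le r_0$, so $\tilde y_v\in B_0$, and the Lipschitz bound on $G$ applies. This proves (16) by induction.

For kept $v$, put $\zeta_v=(\tilde x_v-\tilde y_{\hat v})/h$. Then

$$\|\zeta_v-F(\tilde x_v)\|\le\tfrac\delta2\|\tilde x_v\|. \tag{17}$$

For small $v$ this follows from (15), since $\zeta_v=F(\tilde y_v)$. For large $v$, with $u=\hat v$, we have

$$\zeta_v=F(y_u)+\frac{(x_v-x_u)+(y_u-\tilde y_u)}h.$$

By (15) and (16), the left side of (17) is at most $2\eta/h+\frac\delta4(\|x_v\|+\eta)+\ell\eta$. The choice of $\eta$ gives (17).

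*Step 4: The network.* Let $Q=(p_{\hat vu})$, indexed by the kept entries, and let $L_0=(I-Q)/h$. The matrix $Q$ is nonnegative with row sums at most 1. Also $w>0$ and $Qw\le w/q$. Thus

$$L_0\tilde x=\zeta,\qquad L_0w\ge\theta_1w. \tag{18}$$

Delete the entries with $\tilde x_v=0$. Among entries with equal $\tilde x_v$, retain one of least cost, and add the columns of the others to its column of $Q$. Both operations preserve (18) and the stated properties of $Q$. At least one entry remains, and the positions are now distinct and nonzero.

Set $\tilde F=F+\sum_v\chi_v(\zeta_v-F)$, where the $\chi_v$ are smooth cutoffs, equal to 1 near $\tilde x_v$, with small disjoint supports avoiding 0. By (17), $\tilde F$ is a $\delta$-perturbation.

Add a hub with control gain $\varepsilon>\theta_1$. Let each $v$ listen to the hub with weight equal to its row sum in $L_0$. By Proposition 1, this is a network with $\lambda(L)\ge\theta_1$. By (18), $(0,\tilde x)$ is an equilibrium for the dynamics $\tilde F$. Its Jacobian is block triangular, with the Hurwitz blocks $DF(0)-\varepsilon I$ and $-L_0\otimes I$.

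Finally, let the hub listen to every other node with a small weight. The network becomes strongly connected and still has $\lambda(L)>\theta$. The stable nonzero equilibrium persists by the implicit function theorem. ∎

## III. LOCAL ADAPTATION OF THE COUPLING WEIGHTS

The criterion $\lambda(L)>\theta$ requires knowledge of both the graph and $f$. We now let each edge find its own weight.

Regard the target as node 0, with $x_0=s$. Let $N_i$ be the set of nodes to which $i$ listens, where $0\in N_i$ exactly when $i=1$. As before, a chain leads from every node to node 1. Consider

$$\dot x_i=f(x_i,t)+\sum_{j\in N_i}w_{ij}(x_j-x_i),\qquad\dot w_{ij}=\gamma_{ij}\,\varphi(|x_i-x_j|), \tag{19}$$

where $\varphi(u)=u^2+u^p$, $p\ge2$, $\gamma_{ij}>0$ and $w_{ij}(0)\ge0$.

The Perron vectors change with the weights, so the usual quadratic Lyapunov function is not available. We use a rescaling argument instead.

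*Proposition 2:* On an interval $[0,t^*)$, let $u_i\ge0$ be continuous, with $u_0=0$ and $U=\sum_iu_i>0$. Put $T(t)=\int_0^tU$. Let $w_{ij},b_i\ge0$ be locally Lipschitz. Suppose that, almost everywhere, for $i\ge1$ and $j\in N_i$,

$$\kappa U\Big(\frac{|u_i-u_j|}U\Big)^p\le\dot w_{ij}\le CU, \tag{20}$$

$$\dot b_i\le\omega(T)U+\sum_{j\in N_i}w_{ij}(u_j-u_i),\qquad b_i\le(1+T)\,\omega(T). \tag{21}$$

Here $\kappa,C>0$, $p\ge1$, and $\omega$ is nondecreasing with $\omega(T)=o(T)$. Then $T$ is bounded.

*Proof:* Suppose not. For large $S$, use $\sigma=T(t)/S\in[0,1]$ as the time variable, and put

$$\mu_i^S=u_i/U,\qquad W_{ij}^S=w_{ij}/S,\qquad B_i^S=b_i/S^2.$$

Then $B_i^S\to0$ uniformly as $S\to\infty$, and

$$\kappa|\mu_i^S-\mu_j^S|^p\le\frac{dW_{ij}^S}{d\sigma}\le C,\qquad\frac{dB_i^S}{d\sigma}\le\frac{\omega(S)}S+\sum_{j\in N_i}W_{ij}^S(\mu_j^S-\mu_i^S).$$

Along a subsequence, $W_{ij}^S\to W_{ij}$ uniformly and $\mu_i^S\to\mu_i$ weak-star in $L^\infty$. The limits satisfy $\mu_0=0$ and $\sum_i\mu_i=1$. Integrating over arbitrary subintervals and passing to the limit gives

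$$\sum_{j\in N_i}W_{ij}(\mu_j-\mu_i)\ge0\quad\text{a.e.} \tag{22}$$

Weak lower semicontinuity gives $W_{ij}(\sigma)\ge\kappa\int_0^\sigma|\mu_i-\mu_j|^p$. Hence $\mu_i=\mu_j$ almost everywhere on the set where $W_{ij}=0$.

Fix a $\sigma$ at which all these relations hold. Let $i$ maximize $\mu_i(\sigma)$, so that $\mu_i(\sigma)>0$. Every term of (22) is nonpositive, so every term vanishes. Whether or not $W_{ij}(\sigma)=0$, it follows that $\mu_j(\sigma)=\mu_i(\sigma)$ for all $j\in N_i$. Following a chain to node 0 gives $\mu_0(\sigma)>0$, a contradiction. ∎

*Theorem 4:* Suppose that a convex $V$ with $|x|\le V(x)\le K|x|$ satisfies

$$V'(x;F(x,t))\le A\big(V(x)+V(x)^d\big) \tag{23}$$

for some $A>0$ and $d\ge1$. If $p>2(d-1)$, then every solution of (19) exists on $[0,\infty)$, all weights have finite limits, and $x_i-s\to0$ for all $i$.

*Proof:* By uniqueness, we may assume that $\xi$ never vanishes. Put $v_i=V(\xi_i)$ and $M=\max_iv_i$. Convexity of $V$ and (23) give, almost everywhere,

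$$\dot v_i\le A(v_i+v_i^d)+\sum_{j\in N_i}w_{ij}(v_j-v_i),\qquad\dot M\le A(M+M^d). \tag{24}$$

We apply Proposition 2 with $u_i=b_i=\varphi(v_i)$. Note that $\varphi(M)\le U\le m\varphi(M)$.

Let $\zeta=|\xi_i-\xi_j|/(2M)\le1$. Since $V$ is $K$-Lipschitz and $u\varphi'(u)\le p\varphi(u)$,

$$|u_i-u_j|\le2pK\zeta U,\qquad\zeta^pU/m\le\varphi(|\xi_i-\xi_j|)\le2^pU.$$

This proves (20).

When $M\ge1$, (24) gives $(M^{p-d+1})'\le2pAU$. Hence $M^{p-d+1}\le C(1+T)$. With $a=(d-1)/(p-d+1)<1$, and after enlarging $C$, we obtain

$$M^{d-1}\le C(1+T)^a,\qquad b_i\le C(1+T)^{1+a}.$$

Since $\varphi$ is increasing and convex, (24) also gives

$$\dot b_i\le pA(1+M^{d-1})U+\sum_{j\in N_i}w_{ij}(u_j-u_i).$$

So (21) holds with $\omega$ a multiple of $(1+T)^a$.

Thus $T$ is bounded. So are $M$ and the weights, and the solution is global. The weights are monotone and therefore converge. Finally, $\int_0^\infty M^2<\infty$ and $(M^2)'\le CM^2$, which force $M\to0$. ∎

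*Remark 2:* Under (2) we may take $d=1$ and $p=2$, which is the classical quadratic edge rule. If $f$ is a polynomial of degree $d$ in $x$ with constant coefficients and $s$ is bounded, then (23) holds with $V=|x|$. So $p=3$ covers the Lorenz, Chen and Rössler systems, which are simulated in [1] but do not satisfy (2) globally.

## IV. PIN NONLINEARLY COUPLED NETWORKS BY LOCAL ADAPTATION

In [1], nonlinear couplings are treated for symmetric matrices. Let $g:R\to R$ be locally Lipschitz, with difference quotients at least $g_0>0$, and let it act componentwise. On any graph as in Section III, consider

$$\dot x_i=f(x_i,t)+\sum_{j\in N_i}w_{ij}\big(g(x_j)-g(x_i)\big),\qquad\dot w_{ij}=\gamma_{ij}|g(x_i)-g(x_j)|_1. \tag{25}$$

*Theorem 5:* Suppose that

$$|f(x,t)-f(s(t),t)|_1\le A|g(x)-g(s(t))|_1\quad\text{for all }x,t. \tag{26}$$

Then the conclusions of Theorem 4 hold for (25).

*Proof:* Again assume that $\xi$ never vanishes. Put $u_i=|g(x_i)-g(s)|_1$, $b_i=|\xi_i|_1$ and $M=\max_i|\xi_i|_\infty$. The triangle inequality gives (20) with $p=1$.

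Corresponding components of $\xi_i$ and $g(x_i)-g(s)$ have the same sign. Hence, almost everywhere,

$$\dot b_i\le Au_i+\sum_{j\in N_i}w_{ij}(u_j-u_i).$$

At a component attaining $M$, the coupling does not increase the absolute error, because $g$ is increasing. So $\dot M\le AU$ and $b_i\le n(M(0)+AT)$. Thus (21) holds with constant $\omega$.

By Proposition 2, $T$, $M$ and the weights are bounded. The function $M-AT$ is nonincreasing, so $M$ converges. Its limit is zero because $g_0\int M\le\int U<\infty$. ∎

*Remark 3:* Condition (26) holds for every such $g$ if $f$ is globally Lipschitz. If $f$ is any autonomous locally Lipschitz field and $|s(t)|_\infty\le R_1$, it holds for a suitable $g$. It suffices to take $g$ odd, with $g(u)-g(R_1)\ge\max_{|x|_\infty\le u}|f(x)|_1$ for $u\ge R_1+1$.

## V. EXAMPLES

In all examples, $s=0$.

### A. Norms Are Not Enough

For the Duffing oscillator $\dot y_1=y_2$, $\dot y_2=-y_1-y_1^3$, the function $V=y_1^2+y_1^4/2+y_2^2$ is a certificate of rate 0. So every network is pinned for every $c>0$.

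The solution starting at $(u,0)$ reaches size at least $u^2/\sqrt2$ within time $\pi/2$. Hence no norm is a certificate of any rate, and (2) fails for all $P$ and $\Delta$.

### B. Convexity Cannot Be Dropped

Let $k>0$ and $p_\pm=(\pm1,2)$. Let $\chi\ge0$ be smooth, supported in $|x|\le1/10$, with $\chi(0)=1$. Put

$$f(x)=k\chi(x-p_+)\,(1,1)+k\chi(x-p_-)\,(-1,1).$$

For a single node $\dot x=f(x)-\lambda x$, narrow cones around the two supports are invariant. On them, the respective functions $x_2\mp x_1$ are comparable to $|x|$ and decay exactly at rate $\lambda$. Thus $|x(t)|\le Ke^{-\lambda t}|x(0)|$ for all $\lambda\ge0$. In particular, $V(x)=\sup_{t\ge0}|y(t)|$, where $y$ solves (4) with $y(0)=x$, has every property of a rate-0 certificate except convexity.

Now take a hub with gain $k/2$, and two nodes that listen to it with weight $k/2$ and to each other with weight $k/4$. Then $\lambda(L)=k/2$, and $(0,p_+,p_-)$ is an equilibrium. The local and single-node thresholds are zero, while the network threshold is at least $k/2$.

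### C. Uniformity Cannot Be Dropped From Theorem 2

Let $n=1$, $a(t)=\max\{\sin\pi t,0\}$ and $y_k=1-2^{-k-1}$. For $k\ge0$, let $\chi_k\ge0$ be smooth, supported in $(y_{k-1},1)$, and equal to $k+1$ on $[y_k,y_{k+1}]$. Put $f(x,t)=a(t)\chi_k(x)$ for $t\in[2k,2k+2]$.

Every network is pinned. Indeed, $u_i=\max\{|\xi_i|-1,0\}$ satisfies $\dot u\le-Lu$, so $\limsup\max_i|\xi_i|\le1$. Each interval $[2k+1,2k+2]$ multiplies $\max_i|\xi_i|$ by at most $\|e^{-L}\|_\infty<1$. The errors therefore eventually fall below all remaining supports, and then decay.

However, there is no certificate. Define $y$ by $y(0)=y_0$ and $\dot y=\frac\pi2a(t)(y_{k+1}-y_k)$ on $[2k,2k+2]$. It stays in $[1/2,1)$ and solves $\dot y=f(y,t)-\mu(t)y$, with $\mu\ge ka(t)$ on $[2k,2k+2]$. Given a certificate, the proof of Theorem 1 with the gain $\mu(t)$ would yield

$$\alpha(1/2)\le\beta(1/2)\exp\Big(\theta t-\int_0^t\mu\Big)\to0,$$

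which is impossible.

### D. The Exponent in Theorem 4 Is Sharp

Let $m=n=1$, $f(x)=A|x|^{d-1}x$, $2\le p\le2(d-1)$ and $A^2>8\gamma$. Consider the region $x\ge1$, $w\le Ax^{d-1}/2$. On its upper boundary,

$$\dot w\le2\gamma x^{2(d-1)}<\tfrac14A^2(d-1)x^{2(d-1)}=\frac{d}{dt}\big(Ax^{d-1}/2\big).$$

So the region is invariant for (19). In it $\dot x\ge Ax^d/2$, and the solution blows up.

## VI. DISCUSSION

By Theorem 2, no hypothesis on the node dynamics can give the estimate (7) for more systems, at a better rate, or with better constants than Definition 1 does. This concerns criteria that apply to all networks. A particular graph may still be pinned below the threshold.

One might hope that convergence alone implies a certificate. Section V-C disproves this for time-dependent dynamics. Theorem 3 proves it for equilibria of dissipative systems when the convergence is robust. We have not settled whether the perturbation can be omitted from its second part.

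## VII. CONCLUSION

The quadratic hypothesis in the single-controller theorem can be replaced by the existence of a convex Lyapunov function for the uncoupled error system. This condition is necessary and sufficient for the spectral pinning estimate, and it gives the exact robust threshold for equilibria of dissipative systems. When the graph and the threshold are unknown, local adaptation of the edges achieves pinning on every rooted directed graph.
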